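# An exact three-dimensional Skyrme crystal and all factorized states of pseudo-spin-1/2 Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the SU(2)-symmetric two-component Gross–Pitaevskii equations have an exact three-dimensional Skyrme crystal. Its density vanishes nowhere, and it carries baryon number four per cubic cell. We also classify the bounded solutions whose real and imaginary parts are products of functions of one variable and whose density varies in every direction. In three dimensions there are exactly two, both attractive. In two dimensions they form two families, which include new coreless skyrmion–antiskyrmion crystals. Finally, we prove that the Skyrme crystal exists for equal or miscible repulsive couplings, where it is orbitally stable under symmetric perturbations, and that planar crystals exist for all repulsive couplings.

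## I. Introduction

A three-dimensional (3D) skyrmion is a map into the three-sphere whose degree plays the role of baryon number. Dense skyrmion matter forms a cubic lattice of half-skyrmions, known as the Skyrme crystal [1,2]. In the Skyrme model this crystal is known from numerical work and from approximate formulas [1–3]. Related crystals have been found numerically in imbalanced Fermi superfluids [4].

The normalized order parameter of a two-component Bose–Einstein condensate (BEC) also lies on the three-sphere, and individual 3D skyrmions have been studied there [5,6]. Exact results are scarce. They include planar textures in the constant-density limit [7] and a solitonic half-knot in a spin-1 condensate [8]. The closest work is that of Zhang, Guo, Feng and Yang [9], who found three planar square crystals of the Gross–Pitaevskii equations (GPEs) with equal couplings. Their Types A and B have unit charge per cell, but the density vanishes on a lattice of points. Their Type C has positive density, but acquires integer charges only as its period diverges.

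Here we obtain a 3D crystal in closed form, to our knowledge the first exact Skyrme crystal of these equations. We determine every solution that factorization can produce, and we remove the assumption of equal couplings. Section II reduces the GPEs to conditions on at most four points. Section III gives the solutions, proves that the list is complete, and treats general couplings. Section IV is a summary.

## II. Method

With $\hbar$ and the atomic mass set to one, the stationary GPEs for $\Psi=(\psi_1,\psi_2)$ in $d=2$ or $3$ dimensions are

$$
\mu_j\psi_j=\Big[-\tfrac12\nabla^2+\sum_l\gamma_{jl}|\psi_l|^2\Big]\psi_j ,\qquad \gamma_{12}=\gamma_{21}. \tag{1}
$$

Until Sec. III F we take $\gamma_{jl}=\gamma\ne0$. Write $\psi_1=f_1+if_2$, $\psi_2=f_3+if_4$ and $\rho=\sum_af_a^2$.

We call a solution *factorized* if it is bounded, each nonzero $f_a$ is a product $\prod_\nu u_{a\nu}(x_\nu)$ of real functions, and $\rho$ depends on every coordinate. This includes the crystals of Ref. [9]. Periodicity is not assumed.

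Bounded solutions are real analytic. Dividing Eq. (1) by a nonzero $f_a$ gives

$$
2\gamma\rho=\sum_\nu U_\nu(x_\nu),\qquad -u_{a\nu}''+U_\nu u_{a\nu}=\lambda_{a\nu}u_{a\nu}, \tag{2}
$$

with bounded nonconstant $U_\nu$. Each nonzero $f_a$ thus defines a point $p_a=(\lambda_{a1},\dots,\lambda_{ad})$. If $f_a$ belongs to $\psi_j$, this point lies on the hyperplane $\sum_\nu\lambda_\nu=2\mu_j$.

We need some standard finite-gap theory [10], which has long been applied to the one-dimensional equations [11]. For a nonconstant potential $U(x)$, put

$$
\mathcal K=-\tfrac14\partial^3+U\partial+\tfrac12U',\qquad \mathcal S(\lambda)=\{w:\mathcal Kw=\lambda w'\}.
$$

The space $\mathcal S(\lambda)$ consists of the quadratic forms in two independent solutions of $-u''+Uu=\lambda u$. For $\lambda\ne\lambda'$, a common element of $\mathcal S(\lambda)$ and $\mathcal S(\lambda')$ satisfies $w'=U'w=0$, so it vanishes.

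Define $h_0=1$ and $h_{i+1}'=\mathcal Kh_i$, so that $h_1=U/2+\text{const}$. Let $\mathcal H$ be the span of the $h_i$. We call $U$ *$g$-gap* if $\dim\mathcal H=g+1$. The integration constants can then be chosen so that $\mathcal Kh_g=0$. Comparing coefficients shows that $\mathcal H\cap\mathcal S(\lambda)$ is spanned by

$$
R(\lambda,x)=\sum_{i=0}^gh_i(x)\lambda^{g-i}.
$$

The discriminant $\tfrac12RR''-\tfrac14R'^2-(U-\lambda)R^2$ is a polynomial of degree $2g+1$ in $\lambda$, independent of $x$. Its roots are the *edges*. We have $R(\lambda,\cdot)=\pm u^2$ for a real solution $u$ exactly when $\lambda$ is an edge.

For $g=1$, the equation $\mathcal Kh_1=0$ makes $U'^2$ a cubic in $U$. Up to translation and an additive constant, its bounded nonconstant solutions are $U=2mk^2\,\mathrm{sn}^2(kx|m)$ with $0<m\le1$. Our parameter $m$ is the square of the modulus used in Ref. [9]. The edge data are

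$$
\begin{array}{c|ccc}
u&\mathrm{dn}&\mathrm{cn}&\mathrm{sn}\\ \hline
\lambda&mk^2&k^2&(1+m)k^2\\
R&-k^2\mathrm{dn}^2&-mk^2\mathrm{cn}^2&mk^2\mathrm{sn}^2
\end{array} \tag{3}
$$

**Proposition.** *For a factorized solution, each $U_\nu$ is $g_\nu$-gap for some $g_\nu\ge1$, and no coordinate is common to all the points. At each distinct point $p$,*

$$
F_p:=2\gamma\sum_{a:\,p_a=p}f_a^2=c_p\prod_\nu R_\nu\big(\lambda_\nu(p),x_\nu\big),\qquad c_p\neq0. \tag{4}
$$

*Put $\ell(\varphi)=\sum_pc_p\varphi(p)$ and $g=\sum_\nu g_\nu$. For multi-indices with $0\le\alpha_\nu\le g_\nu$,*

$$
\ell(\lambda^\alpha)=0\ \text{ if }|\alpha|\le g-2,\qquad \ell(\lambda^\alpha)=2\ \text{ if }|\alpha|=g-1. \tag{5}
$$

*Conversely, products of eigenfunctions whose points lie on the two hyperplanes and which obey (4) and (5) solve Eq. (1), after a common shift of $\mu_1$ and $\mu_2$.*

*Proof.* Fix $\nu$. Suppose that a finite sum $\sum w_\lambda$, with $w_\lambda\in\mathcal S(\lambda)$, lies in $\mathcal H$. Applying $\mathcal K$ and integrating shows that $\sum\lambda w_\lambda\in\mathcal H$. Iterating and inverting the Vandermonde matrix shows that every $w_\lambda$ lies in $\mathcal H$.

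In the first equation of (2), freeze the other coordinates at two places where the sum of the other potentials differs, and subtract. This expresses $1$ as a finite sum $\sum w_\lambda$. The recursion keeps every $h_i$ in the span of these $w_\lambda$, so $U_\nu$ is finite-gap.

By the first paragraph, the sum of the $F_p$ with $\lambda_\nu(p)=\lambda$ equals $R_\nu(\lambda,x_\nu)$ times a function of the other coordinates. It cannot contain all the terms, because a sum of two nonconstant functions of different variables is not a product. In particular, at most three $f_a$ contribute to it.

Apply in the variable $x_\nu$ any linear functional that annihilates $R_\nu(\lambda,\cdot)$. We obtain a linear relation among at most three functions $\prod_{\kappa\ne\nu}u_{a\kappa}^2$. This relation holds separately at each point, for the following reasons.

- If $d=2$, the remaining eigenvalue takes at most two values, and the corresponding spaces $\mathcal S$ intersect trivially.
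- If $d=3$, a relation with two nonzero terms makes them proportional, so they belong to one point. A relation with three nonzero terms forces all three products to share a factor in one variable. Cancelling it reduces the claim to the previous case.

Hence $F_p$ is proportional to $R_\nu$ in each variable, which is (4). Finally, expand $\sum_pF_p=\sum_\nu U_\nu$ in the linearly independent products of the $h_i$. The nonconstant terms give (5), and the constant term fixes the chemical potentials. Reversing this expansion proves the converse. ∎

## III. Stationary solutions

We write $\mathrm{sn}_x=\mathrm{sn}(kx|m)$, and similarly for the other functions and coordinates. The complete elliptic integrals are $K$ and $E$. Our labels continue those of Ref. [9].

### A. Type D

Take $d=3$, $m=2/3$ and

$$
\begin{aligned}
\psi_1&=A\,\big(\mathrm{sn}_x\mathrm{dn}_y\mathrm{dn}_z+i\,\mathrm{dn}_x\mathrm{sn}_y\mathrm{dn}_z\big),\\
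\psi_2&=A\,\big(\mathrm{dn}_x\mathrm{dn}_y\mathrm{sn}_z+\tfrac{2i}{\sqrt3}\,\mathrm{cn}_x\mathrm{cn}_y\mathrm{cn}_z\big).
\end{aligned} \tag{6}
$$

This solves Eq. (1) with

$$
\gamma A^2=-2k^2,\qquad \mu_1=\mu_2=-\tfrac76k^2 . \tag{7}
$$

To check this, let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $\mathrm{sn}_x^2,\mathrm{sn}_y^2,\mathrm{sn}_z^2$. Then

$$
f_1^2+f_2^2+f_3^2=A^2(\sigma_1-2m\sigma_2+3m^2\sigma_3),\qquad
f_4^2=\tfrac43A^2(1-\sigma_1+\sigma_2-\sigma_3).
$$

At $m=2/3$ we have $2m=3m^2=4/3$, so

$$
\rho=\tfrac13A^2\big(4-\mathrm{sn}_x^2-\mathrm{sn}_y^2-\mathrm{sn}_z^2\big)\ \ge\ \tfrac13A^2 .
$$

By (3), the $f_a$ are eigenfunctions of $-\nabla^2+2mk^2\sigma_1$. The eigenvalue is $(1+3m)k^2$ for $a\le3$ and $3k^2$ for $a=4$, and these also agree at $m=2/3$. Since $2\gamma\rho=2mk^2\sigma_1-16k^2/3$, Eq. (7) follows.

The period is $4L$ with $L=K/k$. A cubic cell contains $(4L)^3A^2(3E/2K-1/6)$ atoms. Its baryon number is the degree of $\mathbf f/\sqrt\rho$, where $\mathbf f=(f_1,\dots,f_4)$:

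$$
B=\frac1{2\pi^2}\int_{\rm cell}\rho^{-2}\det(\partial_x\mathbf f,\partial_y\mathbf f,\partial_z\mathbf f,\mathbf f)\,d^3r .
$$

For $A>0$, each $f_a$ has the same signs and zeros as the corresponding entry of

$$
\boldsymbol\zeta=(\sin X,\ \sin Y,\ \sin Z,\ \cos X\cos Y\cos Z),\qquad (X,Y,Z)=\frac{\pi\mathbf r}{2L}. \tag{8}
$$

Any field with this property is homotopic to $\boldsymbol\zeta$ along a segment that avoids zero. Under $\boldsymbol\zeta/|\boldsymbol\zeta|$, the preimages of $(0,0,0,1)$ are the four points of $\{0,\pi\}^3$ with an even number of entries $\pi$. At each of them the Jacobian has the sign of $\cos X\cos Y\cos Z=1$. Hence

$$
B=4 .
$$

Translations by $2L$ act on $\mathbf f$ as rotations, so each of the eight cubes of side $2L$ carries $B=1/2$. The state therefore has the symmetry and topology of the half-skyrmion crystal of Refs. [1,2].

### B. Type E

A second 3D solution occurs at $m=1/2$:

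$$
\begin{aligned}
\psi_1&=A\,\big(\mathrm{sn}_x\mathrm{dn}_y\mathrm{cn}_z+i\,\mathrm{cn}_x\mathrm{sn}_y\mathrm{dn}_z\big),\\
\psi_2&=A\,\big(\mathrm{dn}_x\mathrm{cn}_y\mathrm{sn}_z+i\sqrt{3/2}\;\mathrm{cn}_x\mathrm{cn}_y\mathrm{cn}_z\big).
\end{aligned} \tag{9}
$$

Here $f_1^2+f_2^2+f_3^2=A^2(\sigma_1-\frac32\sigma_2+\frac32\sigma_3)$, so $\rho=\frac12A^2(3-\sigma_1)$. All four eigenvalues equal $3k^2$, which gives

$$
\gamma A^2=-k^2,\qquad \mu_1=\mu_2=0 .
$$

The density vanishes on a lattice of points, and we assign no baryon number to this state.

### C. Type F

In two dimensions, the *one-gap family* has $g_1=g_2=1$. Condition (5) becomes

$$
\sum_pc_p=0,\qquad \sum_pc_p\lambda_1(p)=\sum_pc_p\lambda_2(p)=2 . \tag{10}
$$

By (4), the functions $c_pR_1R_2$ must share one sign, which is the sign of $\gamma$.

If $\psi_j$ occupies two points, its real and imaginary parts are products of the Jacobi functions in (3). If it occupies one point, (4) forces its two parts to share a factor. It is then a Jacobi function of one variable times an eigenfunction $\phi$ of the other, possibly complex, with $|\phi|^2\propto R$.

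Types A–C of Ref. [9] are three-point members of this family. A new member, with parameters $m$ along $x$ and $m'$ along $y$, is

$$
\begin{aligned}
\psi_1&=A\big[\sqrt{m(1-m+m')}\;\mathrm{sn}_x\mathrm{dn}_y+i\sqrt{m'(1+m-m')}\;\mathrm{dn}_x\mathrm{sn}_y\big],\\
\psi_2&=A\sqrt{2mm'}\;\mathrm{cn}_x\mathrm{cn}_y ,
\end{aligned} \tag{11}
$$

where $0<m,m'<1$ and $\Delta=1-m-m'\ne0$. Its density is

$$
\rho=A^2\big[2mm'+\Delta(m\,\mathrm{sn}_x^2+m'\,\mathrm{sn}_y^2)\big].
$$

Using (3), we find

$$
\gamma A^2=\frac{k^2}{\Delta},\qquad \mu_1=\frac{k^2[1-(m-m')^2]}{2\Delta},\qquad \mu_2=\mu_1+\frac{k^2\Delta}{2}.
$$

Both signs of $\gamma$ and all aspect ratios occur.

Consider the spin $\mathbf S=\Psi^\dagger\boldsymbol\sigma\Psi/\rho$ on the cell $|kx|\le K(m)$, $|ky|\le K(m')$. The component $\psi_2$ vanishes only on the boundary, while $\psi_1$ vanishes only at the centre, where it winds once. Thus $\rho>0$ everywhere, $\mathbf S=\hat z$ on the boundary, and $-\hat z$ is taken at one point with index $\pm1$. The charge

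$$
Q=\frac1{4\pi}\int_{\rm cell}\mathbf S\cdot(\partial_x\mathbf S\times\partial_y\mathbf S)\,dx\,dy
$$

is exactly $\pm1$. Moving to an adjacent cell conjugates $\psi_1/\psi_2$, up to sign, and reverses $Q$. We obtain a smooth skyrmion–antiskyrmion checkerboard at finite period, which Type C reaches only in the soliton limit.

### D. Type G

The *two-gap family* has $(g_1,g_2)=(2,1)$. For distinct nonzero real numbers $a,b$, its points and weights are

$$
\begin{gathered}
p_1=(-a,3a),\quad p_2=(2a,0),\quad p_3=(-b,3b),\quad p_4=(2b,0),\\
c_1=-c_2=\frac{2}{3a(b-a)},\qquad c_3=-c_4=\frac{2}{3b(a-b)} .
\end{gathered} \tag{12}
$$

These satisfy (5). The potential $U_2$ has edges $0,3a,3b$, and $U_1$ is any bounded two-gap potential with $-a,2a,-b,2b$ among its edges. If the four functions $c_pR_1R_2$ share a sign, Eq. (4) defines a solution.

Such data exist. For any $e_0<\dots<e_4$ there are smooth bounded potentials with these edges, in general quasiperiodic [10]. They have

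$$
R=(\lambda-\xi_1(x))(\lambda-\xi_2(x)),\qquad \xi_1\in[e_1,e_2],\quad \xi_2\in[e_3,e_4].
$$

Take $a<b<0$, $(e_1,\dots,e_4)=(2a,2b,-b,-a)$ and any $e_0<2a$. All four functions $c_pR_1R_2$ are then nonnegative, so $\gamma>0$. With suitably normalized edge eigenfunctions $u_\lambda(x)$,

$$
\psi_1=u_{-a}\,\mathrm{dn}_y+iu_{2a}\,\mathrm{sn}_y,\qquad \psi_2=u_{-b}\,\mathrm{cn}_y+iu_{2b}\,\mathrm{sn}_y .
$$

The functions $u_{-a},u_{-b}$ have no common zero, and neither do $u_{2a},u_{2b}$. This state is therefore also coreless.

### E. Completeness of the list

**Theorem 1.** *Let $\Psi$ be a factorized solution.*

*(a) If $d=3$, then $\gamma<0$ and $\mu_1=\mu_2$. Up to translations, permutations of the axes and signed permutations of the $f_a$, the solution is (6) or (9).*

*(b) If $d=2$, then $\mu_1\ne\mu_2$. Up to exchange of the axes, the solution belongs to the one-gap or the two-gap family.*

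*Proof.* Adding a constant to $U_\nu$ translates the points and leaves (5) unchanged. We use this freely.

*Collinear points.* Suppose that the points lie on a line $p_0+t\mathbf v$. By the Proposition, every $v_\nu$ is nonzero. Let $q$ be the least integer with $\ell(t^q)\ne0$. It is smaller than the number of points.

We have $\ell(\lambda^\alpha)=0$ for $|\alpha|<q$ and $\ell(\lambda^\alpha)=\mathbf v^\alpha\ell(t^q)$ for $|\alpha|=q$. Condition (5) forces $q=g-1$ and $\mathbf v\parallel(1,\dots,1)$. Such a line meets each hyperplane once. Hence there are two points, $g=2$, and $\mu_1\neq\mu_2$.

In particular, for $d=2$ both components are nonzero and $\mu_1\ne\mu_2$. The case $g=2$ is the one-gap family, so from now on $g\ge3$.

*The bound $g\le3$.* The points are not collinear, and $\ell$ annihilates affine functions. There are therefore four distinct coplanar points. Each belongs to a single $f_a$, so all their coordinates are edges.

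On the four-dimensional space of functions on these points, the form $\ell(\varphi\varphi')$ is nondegenerate. The affine functions form a three-dimensional subspace, whose orthogonal complement is the constants. Put $M_{\kappa\nu}=\ell(\lambda_\kappa\lambda_\nu)$.

If $g\ge4$, some $g_\nu$ is at least two, and (5) makes row $\nu$ of $M$ vanish. Then $\lambda_\nu$ is the same at all four points, contrary to the Proposition. Hence $g=3$.

*Unequal chemical potentials.* Applying $\ell$ to the affine functions gives

$$
c_2=-c_1,\qquad c_4=-c_3,\qquad \mathbf v:=c_1(p_1-p_2)=-c_3(p_3-p_4).
$$

Consequently

$$
M=\mathbf v\otimes\mathbf w+\mathbf w\otimes\mathbf v,\qquad \mathbf w=\tfrac12(p_1+p_2-p_3-p_4),\qquad \sum_\nu v_\nu=0 .
$$

For $d=2$, take $(g_1,g_2)=(2,1)$. The conditions $M_{11}=M_{12}=2$ give $v_1w_1=1$ and $w_2=3w_1$. There are at most three edges in the $y$ direction, so the two pairs of points share a value of $\lambda_2$. Relabel and translate so that $p_2$ and $p_4$ have $\lambda_2=0$. The relations then give (12), which proves (b).

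For $d=3$, we have $v_\kappa w_\nu+v_\nu w_\kappa=2$ whenever $\kappa\ne\nu$. Together with $\sum v_\nu=0$, this forces $v_1v_2v_3\ne0$ and

$$
t_\nu:=\frac{w_\nu}{v_\nu}=-\frac{2v_\nu}{v_1v_2v_3}.
$$

Write the pairs as $\mathbf w\pm\theta\mathbf v$ and $\pm\theta'\mathbf v$, with $\theta,\theta'>0$. They share a value in every coordinate, so each $|t_\nu|$ is $\theta+\theta'$ or $|\theta-\theta'|$. The $t_\nu$ are nonzero and sum to zero. After permuting the axes, therefore,

$$
t_1=t_2,\qquad |t_1|=|\theta-\theta'|,\qquad |t_3|=\theta+\theta' .
$$

The first two coordinates now agree at each point and take three distinct values. By (3), $R_1R_2\ge0$ at all four points. In the third coordinate the shared value is the middle edge, so exactly one point has the edge sn. Thus $R_1R_2R_3$ has the same sign at three of the points. But two weights are positive and two are negative, so the $F_p$ cannot share a sign. This case is impossible.

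*Equal chemical potentials, $d=3$.* The rows of $M$ sum to zero and its off-diagonal entries are $2$. Hence $M=-6\Pi$, where $\Pi$ projects onto the plane $\sum\lambda_\nu=0$.

The form $\ell(\varphi\varphi')$ is thus negative definite on affine functions modulo constants, so one weight is positive and three are negative. Put the point of positive weight at the origin and call the others $p_1,p_2,p_3$. Since $\sum c_ap_a=0$, the origin lies inside their triangle. The identity $Mp_b=-6p_b$ reads

$$
\sum_{a=1}^3\big[c_a\,p_a\cdot p_b+6\delta_{ab}\big]p_a=0 .
$$

Every linear relation among the $p_a$ is a multiple of $(c_a)$. Hence $p_a\cdot p_b$ has the same value for both $a\ne b$. The origin is therefore the orthocentre, and the triangle is acute.

In each coordinate two of the four points coincide. Each of the three lines $\lambda_\nu=0$ in the plane is consequently parallel to a side or to an altitude. These lines meet at $60^\circ$, so their directions are distinct modulo $90^\circ$. The three sides must realize all three of these directions modulo $90^\circ$. The angles of the triangle are then acute multiples of $30^\circ$, so it is equilateral.

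Up to positive scaling and permutation of the axes, its vertices are the cyclic permutations of one of

$$
(2,-1,-1),\qquad (1,-1,0),\qquad (-2,1,1).
$$

The origin corresponds to $\mathrm{cn}_x\mathrm{cn}_y\mathrm{cn}_z$, so (3) and (4) give $\gamma<0$. Each vertex has negative weight and must therefore contain an odd number of factors sn. This excludes the third choice.

In the other two, the spacing of the edges gives $m=2/3$ and $m=1/2$, with one value of $k$ for all axes. Condition (5) fixes the weights, and hence the amplitudes. We obtain (6) and (9). ∎

### F. Repulsive and unequal couplings

By Theorem 1, a 3D crystal with $\gamma>0$ cannot be factorized. It nevertheless exists. We use minimization in a reflection class, a standard method for vector equations [12].

Let $\Gamma$ be the group generated by reflections in the planes $x_\nu\in L\mathbb Z$. Let $\Gamma_0$ consist of those $\tau\in\Gamma$ for which $\psi_j\circ\tau=\pm\psi_j$ for both $j$. We call a perturbed state *symmetric* if it has period $4L$ and obeys these relations with the same signs.

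**Theorem 2.** *(a) Let $d=3$, and let $(\gamma_{jl})$ be positive definite or have all entries equal to $\gamma>0$. Fix $n_1,n_2>0$ and set $\mu_j=\sum_l\gamma_{jl}n_l$. For every sufficiently large $L$, Eq. (1) has a smooth solution of period $4L$ with $\rho>0$ and $B=4$. Modulo the two phases, it is orbitally stable in $H^1$ under symmetric perturbations.*

*(b) Let $d=2$ and $\gamma_{jl}\ge0$. For every $L$ and all positive populations of the two components, there are two stationary crystals on square cells of side $2L$. One is coreless with alternating $Q=\pm1$. The other has the same unit charge in every cell.*

*Existence in (a).* Rescale to $L=\pi/2$, which multiplies the couplings by $\kappa=(2L/\pi)^2$. On the torus, minimize

$$
\mathcal F=\int\Big[\tfrac12|\nabla\Psi|^2+\tfrac\kappa2\sum_{j,l}\gamma_{jl}(|\psi_j|^2-n_j)(|\psi_l|^2-n_l)\Big]
$$

over fields for which each $f_a$ has the reflection parities of $\zeta_a$ in (8). For equal couplings, also require invariance under simultaneous permutations of the axes and of $f_1,f_2,f_3$.

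A minimizer exists because $H^1$ embeds compactly in $L^4$. By symmetric criticality [13] and elliptic regularity, it is a smooth solution of Eq. (1). Replacing $f_a$ by $|f_a|$ on $[0,L]^3$ and reflecting leaves $\mathcal F$ unchanged, so we may take $f_a\geq0$ there. By the strong maximum principle, each $f_a$ either vanishes identically or has exactly the signs and zeros of $\zeta_a$. In view of Sec. III A, it suffices to exclude $f_a\equiv0$ for large $\kappa$.

We use the following bound. If a field $\varphi$ vanishes on a face of $[0,L]^3$ and $n>0$, then

$$
\int\big[|\nabla\varphi|^2+\kappa(|\varphi|^2-n)^2\big]\ge c\sqrt\kappa\qquad(\kappa\ge1). \tag{13}
$$

Indeed, on each segment normal to the face, either $|\varphi|^2\le n/2$ throughout or $|\varphi|$ rises from $0$ to $\sqrt{n/2}$. The first alternative costs at least $c\kappa$. The second costs at least $c\sqrt\kappa$, by the arithmetic–geometric mean inequality.

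Suppose first that $(\gamma_{jl})$ is positive definite. If some $f_a\equiv0$, the corresponding $\psi_j$ vanishes on a face, so $\mathcal F\ge c\sqrt\kappa$. Compare this with the trial state

$$
\psi_j=\frac{\sqrt{n_j}\,\Omega_j}{\max(|\Omega_j|,\kappa^{-1/2})},\qquad \Omega_1=\zeta_1+i\zeta_2,\quad \Omega_2=\zeta_3+i\zeta_4 .
$$

Its energy density is at most $C\kappa^{1/4}\sum_j|\Omega_j|^{-3/2}$. This is integrable because $|\Omega_1|^2\ge2|\zeta_1\zeta_2|$ and $|\Omega_2|^2\ge2|\zeta_3\zeta_4|$. Hence $\min\mathcal F\le C\kappa^{1/4}$, a contradiction for large $\kappa$.

For equal couplings, put $n=n_1+n_2$. The trial state $\sqrt n\,\boldsymbol\zeta/|\boldsymbol\zeta|$ bounds $\min\mathcal F$ independently of $\kappa$, so $\rho\to n$ in $L^2$. By permutation symmetry, $f_1,f_2,f_3$ can vanish identically only together, and (13) excludes this.

Suppose that $f_4\equiv0$. We adapt the argument for the instability of the equator map [14]. We have $-\nabla^2\mathbf f=V\mathbf f$ with $V=2\kappa\gamma(n-\rho)$, and $V\ge0$ by the maximum principle. Let $\eta$ be smooth, radial and supported in $0<r<L$. Varying $f_4$ by $\eta$ and using minimality gives $\int V\eta^2\le\int|\nabla\eta|^2$.

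The field $\mathbf f$ is now odd, so it has zero mean on spheres about the origin. The first nonzero eigenvalue on the unit sphere is $2$. Therefore

$$
2\int\frac{\rho\,\eta^2}{r^2}\le\int|\nabla(\eta\mathbf f)|^2=\int\rho\,\big(V\eta^2+|\nabla\eta|^2\big)\le2n\int|\nabla\eta|^2 .
$$

The sharp constant in Hardy's inequality $\int\eta^2/r^2\le4\int|\nabla\eta|^2$ is approached by radial functions. We can thus fix $\eta$ with $\int\eta^2/r^2>\int|\nabla\eta|^2$. Since $\rho\to n$, this gives a contradiction for large $\kappa$.

*Stability in (a).* For a symmetric state $\Phi=(\varphi_1,\varphi_2)$, set

$$
\delta_j=|\varphi_j|^2-|\psi_j|^2,\qquad H_j=-\tfrac12\nabla^2+\kappa\sum_l\gamma_{jl}(|\psi_l|^2-n_l).
$$

Since $H_j\psi_j=0$, we have the exact identity

$$
\mathcal F[\Phi]-\mathcal F[\Psi]=\sum_j\langle\varphi_j,H_j\varphi_j\rangle+\frac\kappa2\int\sum_{j,l}\gamma_{jl}\delta_j\delta_l . \tag{14}
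$$

The operators $H_j$ commute with $\Gamma$. Label a parity sector by the faces of $[0,L]^3$ across which it is odd, and let $D_a$ be the label of $f_a$. These four sets of faces are disjoint. The symmetry of $\Phi$ allows the sectors

$$
\begin{aligned}
\varphi_1:&\quad D_1,\quad D_2,\quad D_1\cup D_3\cup D_4,\quad D_2\cup D_3\cup D_4,\\
\varphi_2:&\quad D_3,\quad D_4,\quad D_3\cup D_1\cup D_2,\quad D_4\cup D_1\cup D_2 .
\end{aligned}
$$

In sector $D_a$, the positive zero mode $f_a$ is the simple ground state. The other sectors impose additional Dirichlet conditions, so $H_j$ is strictly positive there. Thus (14) is nonnegative. It vanishes only if

$$
\varphi_1=b_1f_1+b_2f_2,\qquad \varphi_2=b_3f_3+b_4f_4,\qquad |\Phi|^2=\rho .
$$

At the origin and at each of the three adjacent corners, exactly one $f_a$ is nonzero. This gives $|b_a|=1$. The products $f_1f_2$ and $f_3f_4$ have different parities, so $\mathrm{Re}(b_1\bar b_2)=\mathrm{Re}(b_3\bar b_4)=0$. The symmetric minimizers therefore form four disjoint compact phase orbits, obtained from $\Psi$ by conjugating either component.

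The cubic equation is locally well posed in $H^1$ on the three-torus [15], and the same estimates apply to the system. The flow preserves the symmetry and conserves $\mathcal F$, so it is global. Every minimizing sequence has a subsequence that converges in $H^1$, by compactness of the quartic term and convergence of the norms.

A trajectory starting close to $\Psi$ consequently stays close to the set of minimizers, as in Ref. [16]. By continuity in time, it stays close to the orbit of $\Psi$.

*Proof of (b).* Set $f_4=0$ and give $(f_1,f_2,f_3)$ the parities of

$$
(\sin X,\ \sin Y,\ \cos X\cos Y)\quad\text{or}\quad(\sin X\cos Y,\ \cos X\sin Y,\ \cos X\cos Y).
$$

Also impose $f_2(x,y)=f_1(y,x)$ and $f_3(x,y)=f_3(y,x)$. Minimize the Gross–Pitaevskii energy at the given populations. These constraints keep all three functions nonzero. As above, a minimizer solves Eq. (1) and can be chosen with exactly the displayed signs and zeros.

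For the first pattern, the charge argument of Sec. III C applies directly. For the second, $\rho$ vanishes at the corners of $[-L,L]^2$. At distance $r$ from a corner, Hopf's boundary lemma gives $|\psi_1|\ge cr$, while parity gives $\psi_2=O(r^2)$. Hence $\mathbf S$ extends continuously with value $\hat z$, and again $|Q|=1$. Translation by $2L$ now sends $\Psi$ to $-\Psi$, so all cells have the same charge. ∎

The second planar pattern is that of Types A and B of Ref. [9]. Those crystals therefore have counterparts for all repulsive couplings, including immiscible ones.

## IV. Summary

The attractive pseudo-spin-1/2 GPEs have the exact Skyrme crystal (6), with positive density and baryon number four per cell. It is one of only two factorized solutions in three dimensions. In the plane, the factorized solutions form two families, which contain the crystals of Ref. [9] together with new coreless ones.

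For equal or miscible repulsive couplings, a Skyrme crystal exists at every sufficiently large period and is stable under symmetric perturbations. We do not claim stability under arbitrary perturbations, or stability of the attractive solutions.

## References

1. M. Kugler and S. Shtrikman, Phys. Lett. B **208**, 491 (1988).
2. L. Castillejo, P. S. J. Jones, A. D. Jackson, J. J. M. Verbaarschot and A. Jackson, Nucl. Phys. A **501**, 801 (1989).
3. D. Harland, P. Leask and M. Speight, J. Math. Phys. **64**, 103503 (2023).
4. A. Samoilenka, F. N. Rybakov and E. Babaev, arXiv:1904.05301.
5. J. Ruostekoski and J. R. Anglin, Phys. Rev. Lett. **86**, 3934 (2001).
6. R. A. Battye, N. R. Cooper and P. M. Sutcliffe, Phys. Rev. Lett. **88**, 080401 (2002).
7. R. W. Cherng and E. Demler, arXiv:1008.2239.
8. *Half-knot in the spinor condensates*, arXiv:1302.2445.
9. C. Zhang, W. Guo, S. Feng and S.-J. Yang, Chin. Phys. B **22**, 110308 (2013); arXiv:1302.5504.
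10. F. Gesztesy and H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I (Cambridge University Press, 2003), Ch. 1.
11. P. L. Christiansen, J. C. Eilbeck, V. Z. Enolskii and N. A. Kostov, arXiv:solv-int/9904017.
12. P. W. Bates, G. Fusco and P. Smyrnelis, arXiv:1411.4008.
13. R. S. Palais, Commun. Math. Phys. **69**, 19 (1979).
14. W. Jäger and H. Kaul, J. Reine Angew. Math. **343**, 146 (1983).
15. J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).
16. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
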